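\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\CC}{\mathcal C}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\sat}{\operatorname{Sat}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\trans}{\pitchfork}

\begin{document}

\title[A short proof of the combinatorial HHS criterion]{A short proof of the
combinatorial criterion for hierarchical hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Behrstock, Hagen, Martin and Sisto that
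every combinatorial HHS is hierarchically hyperbolic. The hypotheses, the
resulting structure and the dependence of the constants are all unchanged. The
proof uses only textbook facts about hyperbolic graphs, and nothing about
hierarchically hyperbolic spaces beyond their definition.
\end{abstract}

\maketitle

\section*{Introduction}

Hierarchically hyperbolic spaces and groups (HHSs and HHGs) were defined in
\cite{BHS17,BHS19} by abstracting the work of Masur and Minsky on mapping class
groups \cite{MM00}. The definition has many consequences, but it is laborious to
verify. For this reason many recent examples, among them extra-large type Artin
groups \cite{HMS24}, extensions of Veech groups \cite{DDLS24} and graph manifold
groups \cite{HRSS25}, have been obtained from a criterion of Behrstock, Hagen,
Martin and Sisto. See \cite{Sis25} for a survey and \cite{HMS26} for a partial
converse.

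The input to the criterion is a \emph{combinatorial HHS}: a flag complex $X$ and
a graph $W$ on its maximal simplices such that, roughly, every link in $X$
becomes hyperbolic and undistorted once edges coming from $W$ are added. Our
purpose is to give a simpler proof of the criterion.

\begin{thmintro}[{\cite[Theorem 1.18]{BHMS}}]\label{thmi:main}
If $(X,W)$ is a combinatorial HHS, then $W$ is a hierarchically hyperbolic space
whose hyperbolic spaces are the augmented links of $X$. A group acting on
$(X,W)$, with finitely many orbits of links and metrically properly and
coboundedly on $W$, is a hierarchically hyperbolic group.
\end{thmintro}

The full statement, which specifies the projections and controls the constants,
is Theorem~\ref{thm:main}.

\subsection*{Earlier proofs}
The projection to a link $U$ is defined by closest points in an auxiliary graph
$Y_U$. The proof in \cite[Sections 3--5]{BHMS} first shows that $Y_U$ is
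hyperbolic. It interpolates through a sequence of coned-off graphs, and at each
stage it builds an auxiliary HHS structure and invokes the hyperbolicity of
coarse median spaces of rank one. A double induction, which uses the distance
formula, then shows that certain subgraphs of $Y_U$ are undistorted. This makes
each link a combinatorial HHS whose projections agree with the ambient ones.
Finally, the axioms are checked by induction, using the realization theorem in
the links. The only other proof we know of is Park's adaptation to graphs with
factor systems \cite{Par24}, which follows the same plan and quotes
\cite[Lemma 3.1]{BHMS}.

\subsection*{The present proof}
We use no coned-off graphs, induced structures, coarse medians, distance formula
or realization theorem. Two observations replace them.

The first is that a vertex which is far from $U$ in $Y_U$ is already far from
$U$ in $Y_V$ for some larger link $V$ (Lemma~\ref{lem:detect}). Near such a
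vertex the two graphs coincide, so by induction the triangles of $Y_U$ are slim
away from $U$. They are slim near $U$ because the augmented link is hyperbolic.

The second is an extension lemma (Lemma~\ref{lem:extend}). An arbitrary set of
vertices can be enlarged by a maximal simplex of a given link, in such a way
that the diameters of its projections to all sublinks grow by a bounded amount.
The three substantial axioms (large links, partial realization and uniqueness)
all follow from this.

Several ingredients come from earlier work. Approach paths appear in
\cite[Section 8]{BHMS}, where they are used for quotients of curve graphs. Our
proof of bounded geodesic image is that of \cite[Lemma 5.1]{BHMS}, and the
routine axioms are checked as they are there. Building a simplex one vertex at a
time recalls the proof of the consistency theorem in \cite{BKMM12}. As in
\cite{BHMS}, uniqueness is proved by advancing along a geodesic, with a
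substitute for the tight geodesics of \cite{MM00}. For another way of recovering
hyperbolicity of a graph from that of a cone-off, see \cite{Ham14}.

We also give a short deduction of the version of the criterion that mentions
only a group action on $X$ \cite[Theorems 1 and 6.4]{BHMS}. Our statement,
Theorem~\ref{thm:action}, spells out two assumptions that the original proof
uses tacitly, and Remark~\ref{rem:needed} shows that the result is false without
either of them. We do not revisit the applications to quotients of mapping class
groups.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:chhs} states the theorem and
Section~\ref{sec:background} recalls the HHS axioms. Section~\ref{sec:hyp}
proves that $Y_U$ is hyperbolic, Section~\ref{sec:extend} proves the extension
lemma, and Section~\ref{sec:axioms} checks the axioms.
Section~\ref{sec:actions} treats group actions.

\section{Combinatorial HHSs}\label{sec:chhs}

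\subsection{Definitions}
Let $X$ be a flag simplicial complex. We identify simplices with their vertex
sets, and count $\emptyset$ as a simplex. For a set $S$ of vertices, let
$S^\perp$ be the set of vertices adjacent in $X$ to every vertex of $S$. Thus
$S\cap S^\perp=\emptyset$, and $S\subseteq T^\perp$ if and only if
$T\subseteq S^\perp$. A \emph{link} is a set $\Delta^\perp$ with $\Delta$ a
simplex, and a \emph{domain} is a nonempty link. Let $\frakS$ be the set of
domains. (In \cite{BHMS} a domain is recorded as the class of non-maximal
simplices having that link.) The \emph{saturation} $\sat U$ of a domain $U$ is
the union of the simplices $\Delta$ with $\Delta^\perp=U$. Note that
$\sat U\subseteq U^\perp$.

Let $W$ be a graph whose vertices are the maximal simplices of $X$. Form the
graph $Z=X^{+W}$ from the $1$--skeleton of $X$ by making $x\cup y$ a clique
whenever $x$ and $y$ are adjacent in $W$. For a domain $U$, let $\CC U$ and
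$Y_U$ be the subgraphs of $Z$ induced by $U$ and by the complement of $\sat U$,
respectively. Each graph carries its own path metric, and $d_U$ denotes that of
$\CC U$.

\begin{defn}[{\cite[Definition 1.8]{BHMS}}]\label{defn:chhs}
Fix constants $\delta$ and $n$, and call a domain $U$ \emph{large} if
$\diam\CC U\ge\delta$. The pair $(X,W)$ is a \emph{combinatorial HHS} if the
following hold.
\begin{enumerate}
\item\label{c:chain} Every chain of links has at most $n$ members.
\item\label{c:hyp} For every domain $U$, the graph $\CC U$ is
$\delta$--hyperbolic (in particular, connected) and is
$(\delta,\delta)$--quasi-isometrically embedded in $Y_U$.
\item\label{c:meet} If $\Delta$ is a simplex, $V$ is a domain, and
$\Delta^\perp\cap V$ contains a large domain, then some simplex
$\Delta'\supseteq\Delta$ has a link which lies in $V$ and contains every large
domain lying in $\Delta^\perp\cap V$.
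\item\label{c:full} If $\Delta$ is a simplex and $u,w\in\Delta^\perp$ are
adjacent in $Z$ but not in $X$, then $\Delta\cup\{u\}$ and $\Delta\cup\{w\}$
extend to maximal simplices that are adjacent in $W$.
\end{enumerate}
\end{defn}

\begin{defn}[Relations and projections]\label{defn:structure}
For domains $U,V$, write $V\nest U$ if $V\subseteq U$, and $V\perp U$ if
$V\subseteq U^\perp$. Write $V\trans U$ if they are neither comparable nor
orthogonal. For a vertex $a$ of $Y_U$, set
\[
\pi_U(a)=\{u\in U: d_{Y_U}(a,u)\le d_{Y_U}(a,U)+1\},
\]
and set $\pi_U(a)=\emptyset$ for $a\in\sat U$. For a set $K$ of vertices, set
$\pi_U(K)=\bigcup_{a\in K}\pi_U(a)$. In particular, this defines $\pi_U$ on the
vertices of $W$. If $V\subsetneq U$ or $V\trans U$, let
$\rho^V_U=\pi_U(\sat V)$. If $V\subsetneq U$, let $\rho^U_V$ be the restriction
of $\pi_V$ to $U$.
\end{defn}

We work with vertices throughout. Extending these maps over edges affects only
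the constants.

\subsection{Statement of the criterion}

\begin{thm}\label{thm:main}
Let $(X,W)$ be a combinatorial HHS. Then $W$ is connected, and
Definition~\ref{defn:structure} makes $(W,\frakS)$ a hierarchically hyperbolic
space, with constants depending only on $\delta$ and $n$.

Suppose also that a group $G$ acts on $X$ with finitely many orbits of links
(for instance, cocompactly), and that the action on maximal simplices extends to
a metrically proper, cobounded action on $W$. Then $(G,\frakS)$ is a
hierarchically hyperbolic group.
\end{thm}

Until the end of Section~\ref{sec:axioms} we fix a combinatorial HHS $(X,W)$.
We assume $X\neq\emptyset$, since otherwise $W$ is a point. A constant is
\emph{uniform} if it depends only on $\delta$ and $n$.
Definition~\ref{defn:chhs} continues to hold when $\delta$ is increased, so we
may assume that $\delta\ge1$ and that $d_U\le\delta\, d_{Y_U}+\delta$ on each
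domain $U$.

\begin{lemma}\label{lem:basic}
Let $U$ be a domain and $\Delta$ a simplex.
\begin{enumerate}[(a)]
\item $\Delta$ has fewer than $n$ vertices. If $\Delta$ is maximal, then
$\Delta\not\subseteq U^\perp$.
\item If $u,w\in\Delta^\perp$ are adjacent in $Z$, then there are maximal
simplices $p\supseteq\Delta\cup\{u\}$ and $q\supseteq\Delta\cup\{w\}$ that are
equal or adjacent in $W$.
\item If $U$ is large, then $\sat U=U^\perp$, and every domain $V\supsetneq U$
satisfies $Y_U\subseteq Y_V$ and $V\cap U^\perp\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a vertex to a simplex strictly shrinks its link, and any vertex of $U$
can be added to a simplex in $U^\perp$. This gives (a). Part (b) is condition
\eqref{c:full}, unless $u,w$ are adjacent in $X$, in which case we take $p=q$.

For (c), condition \eqref{c:meet} shows that any simplex $\Sigma$ with
$U\subseteq\Sigma^\perp$ extends to a simplex $\Sigma'$ with link exactly $U$.
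Taking $\Sigma$ to be a vertex of $U^\perp$ gives $\sat U=U^\perp$. Hence
$\sat V\subseteq V^\perp\subseteq\sat U$. Taking $\Sigma$ with link $V$, we find
that $\Sigma'-\Sigma$ is a nonempty subset of $V\cap U^\perp$.
\end{proof}

\section{Background}\label{sec:background}

\subsection{The axioms}
The following is \cite[Definition 1.1]{BHS19}, written with a single constant.
We write $\sqsubset$ for proper nesting and $d_U(x,\cdot)$ for
$d_U(\pi_U(x),\cdot)$. The distance between two sets is the infimal one.

\begin{defn}\label{defn:hhs}
A quasigeodesic space $\mathcal X$, with an index set $\frakS$ and
$\lambda$--hyperbolic spaces $\CC U$ for $U\in\frakS$, is \emph{hierarchically
hyperbolic} if it comes with the following data.
\begin{enumerate}
\item\textbf{Projections.} The maps $\pi_U\colon\mathcal X\to2^{\CC U}$ send
points to nonempty sets of diameter at most $\lambda$, are
$(\lambda,\lambda)$--coarsely Lipschitz, and have $\lambda$--quasiconvex images.
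\item\textbf{Nesting.} $\nest$ is a partial order on $\frakS$, with a greatest
element if $\frakS\ne\emptyset$. For $V\sqsubset U$ there are a nonempty set
$\rho^V_U\subseteq\CC U$ of diameter at most $\lambda$ and a map
$\rho^U_V\colon\CC U\to2^{\CC V}$.
\item\textbf{Orthogonality.} $\perp$ is a symmetric relation that never holds
between comparable elements, and $V\nest U\perp T$ implies $V\perp T$. If
$U\nest T$, then those $V\nest T$ with $V\perp U$, if there are any, are all
nested in a single $T'\sqsubset T$.
\item\textbf{Consistency.} If $U,V$ are neither comparable nor orthogonal,
written $U\trans V$, there is a nonempty set $\rho^V_U\subseteq\CC U$ of
diameter at most $\lambda$. Suppose $d_U(x,\rho^V_U)>\lambda$. If $V\trans U$,
then $d_V(x,\rho^U_V)\le\lambda$. If $V\sqsubset U$, then
$\diam(\pi_V(x)\cup\rho^U_V(\pi_U(x)))\le\lambda$. Also,
$d_T(\rho^V_T,\rho^U_T)\le\lambda$ whenever $V\nest U$ and each of $U,V$ is
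transverse to or properly nested in $T$.
\item\textbf{Finite complexity.} Chains in $\frakS$ have at most $\lambda$
members.
\item\textbf{Large links.} Given $U$ and $x,y$, put
$N=\lambda d_U(x,y)+\lambda$. There are at most $N$ elements $T_i\sqsubset U$,
with $d_U(x,\rho^{T_i}_U)\le N$, such that each $V\sqsubset U$ with
$d_V(x,y)\ge\lambda$ is nested in some $T_i$.
\item\textbf{Bounded geodesic image.} If $V\sqsubset U$ and a geodesic $\gamma$
of $\CC U$ misses the $\lambda$--neighborhood of $\rho^V_U$, then
$\diam\rho^U_V(\gamma)\le\lambda$.
\item\textbf{Partial realization.} Given pairwise orthogonal $V_j$ and points
$p_j\in\pi_{V_j}(\mathcal X)$, there is an $x$ such that, for all $j$, we have
$d_{V_j}(x,p_j)\le\lambda$, and $d_U(x,\rho^{V_j}_U)\le\lambda$ whenever
$V_j\sqsubset U$ or $V_j\trans U$.
\item\textbf{Uniqueness.} There is a function $\theta$ such that
$d_{\mathcal X}(x,y)\le\theta(\kappa)$ whenever $d_U(x,y)\le\kappa$ for all $U$.
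\end{enumerate}
A group is \emph{hierarchically hyperbolic} if it acts isometrically, metrically
properly and coboundedly on such a space, acts on $\frakS$ with finitely many
orbits preserving the relations, and acts on $\bigsqcup_U\CC U$ by isometries
$\CC U\to\CC(gU)$, so that the maps $\pi_U$ and the sets $\rho^V_U$ are
equivariant.
\end{defn}

\subsection{Facts about hyperbolic graphs}
Hyperbolicity means that geodesic triangles are slim. Up to changing the
constant, it suffices to check this at vertices, for triangles whose corners are
vertices. We use the following standard facts about a hyperbolic graph; see
\cite[Chapter III.H.1]{BH99} and \cite[Chapters 3 and 10]{CDP90}. The constants
in each conclusion depend only on those in the hypotheses.
\begin{enumerate}[(H1)]
\item Quasigeodesic hexagons are slim, and quasi-isometrically embedded
connected subgraphs are quasiconvex.
\item The coarse closest-point projection $\pi$ to a quasiconvex set is coarsely
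Lipschitz.
\item If $\bar a\in\pi(a)$ and $\bar b\in\pi(b)$ are sufficiently far apart,
then every quasigeodesic from $a$ to $b$ passes within bounded distance of both
$\bar a$ and $\bar b$.
\end{enumerate}

\section{The graphs $Y_U$ are hyperbolic}\label{sec:hyp}

\subsection{Approach paths}
To reach a domain $U$ while avoiding $U^\perp$, we follow a geodesic toward $U$.
When a vertex of $U^\perp$ is in the way, we step into its link and start again.

\begin{lemma}\label{lem:approach}
Let $U$ be a domain and let $a\notin U^\perp$ be a vertex. There is a path in
$Z$ from $a$ to $U$ which misses $U^\perp$ and consists of paths
$\gamma_1,\dots,\gamma_m$, with $m\le n$, joined by steps of length at most $1$.
Each $\gamma_i$ is an initial segment of a shortest path to $U$ in $\CC A_i$,
for some domain $A_i\supseteq U$.
\end{lemma}

We call such a path an \emph{approach path} to $U$. Note that $\gamma_i$ is a
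single vertex if $A_i=U$.

\begin{proof}
Start with $a_1=a$ and $\Delta_1=\emptyset$. Suppose that we have a simplex
$\Delta_i\subseteq U^\perp$ and a vertex $a_i\in A_i-U^\perp$, where
$A_i=\Delta_i^\perp\supseteq U$. Take a shortest path from $a_i$ to $U$ in
$\CC A_i$. If it misses $U^\perp$, call it $\gamma_i$ and stop.

Otherwise, let $u$ be its first vertex in $U^\perp$, let $w$ be the preceding
vertex, and let $\gamma_i$ be the part from $a_i$ to $w$. Put
$\Delta_{i+1}=\Delta_i\cup\{u\}$. By Lemma~\ref{lem:basic}(b), there is a
maximal simplex $p\supseteq\Delta_{i+1}$ such that $p\cup\{w\}$ is a clique of
$Z$. By Lemma~\ref{lem:basic}(a), we can choose $a_{i+1}\in p-U^\perp$. This
vertex lies in $\Delta_{i+1}^\perp$ and within distance $1$ of $w$. Since
$\Delta_i$ has $i-1$ vertices, the process stops with $m\le n$.
\end{proof}

For the rest of this section, $U$ is a large domain and $\mathcal V$ is the set
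of large domains that properly contain it. Approach paths to $U$ lie in $Y_U$,
so $Y_U$ is connected.

\begin{lemma}\label{lem:detect}
There is a function $f$, depending only on $\delta$ and $n$, with the following
property. If a vertex $a$ of $Y_U$ satisfies $d_{Y_V}(a,U)\le r$ for all
$V\in\mathcal V$, then $d_{Y_U}(a,U)\le f(r)$.
\end{lemma}

\begin{proof}
Take an approach path from $a$ to $U$, and let $\ell_i$ be its length up to the
first vertex $a_i$ of $\gamma_i$. If $A_i\notin\mathcal V$, then $\gamma_i$ has
length at most $\delta$. If $A_i\in\mathcal V$, then $Y_U\subseteq Y_{A_i}$
gives $d_{Y_{A_i}}(a_i,U)\le\ell_i+r$, so $\gamma_i$ has length at most
$\delta(\ell_i+r)+\delta$. As $\ell_1=0$ and $m\le n$, the total length is
bounded in terms of $r,\delta,n$.
\end{proof}

\subsection{Deleting a bounded set}
The next lemma compares geodesics in $Y_U$ with geodesics in $Y_V$. Its proof is
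the usual farthest-point argument for local geodesics, as in
\cite[Theorem III.H.1.13]{BH99}.

\begin{lemma}\label{lem:delete}
Let $Y'$ be an $\epsilon$--hyperbolic graph, let $B$ be a set of vertices of
diameter at most $2$, and let $Y$ be the subgraph induced by the other vertices.
If a geodesic $\gamma$ of $Y$ and a geodesic $\alpha$ of $Y'$ join the same two
vertices, then their Hausdorff distance in $Y'$ is at most some $H=H(\epsilon)$.
\end{lemma}

\begin{proof}
All distances are taken in $Y'$. If $\alpha$ misses $B$, then $\gamma$ is no
longer than $\alpha$, so it is a geodesic of $Y'$ and we are done. Suppose that
$\alpha$ meets $B$. Let $k=\lfloor4\epsilon\rfloor+1$, and let $z$ be a vertex
of $\gamma$ maximizing $D=d(z,\alpha)$.

Assume that $D>2k+2$, so that $d(z,B)>2k$. Let $z_-$ and $z_+$ be the vertices
$k$ steps before and after $z$ on $\gamma$. A geodesic of $Y'$ between them
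stays within $2k$ of $z$, and hence lies in $Y$. So the part of $\gamma$ from
$z_-$ to $z_+$ is a geodesic of $Y'$. Complete it to a quadrilateral using
shortest paths from $z_\pm$ to $\alpha$ and a segment of $\alpha$. Since
$D>2\epsilon$, the vertex $z$ is within $2\epsilon$ of a point $w$ on one of the
two shortest paths, say the one from $z_-$. Then $d(z_-,w)\ge k-2\epsilon$, and
\[
D\le 2\epsilon+d(w,\alpha)\le2\epsilon+D-(k-2\epsilon)<D,
\]
a contradiction.

Thus every vertex of $\gamma$ is within $2k+2$ of $\alpha$. The points of
$\alpha$ nearest to consecutive vertices of $\gamma$ are at most $4k+5$ apart,
and they run from one end of $\alpha$ to the other. So $\alpha$ also lies in a
bounded neighborhood of $\gamma$.
\end{proof}

\subsection{Slim triangles}

\begin{prop}\label{prop:hyp}
For every large domain $U$, the graph $Y_U$ is uniformly hyperbolic.
\end{prop}

\begin{proof}
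We induct on the length of the longest chain of domains containing $U$, which is
at most $n$. So we may assume that $Y_V$ is $\epsilon$--hyperbolic for all
$V\in\mathcal V$, with $\epsilon$ uniform. The argument allows
$\mathcal V=\emptyset$, and this covers the base case.

Let $V\in\mathcal V$. By Lemma~\ref{lem:basic}(c), $Y_U$ is obtained from $Y_V$
by deleting the nonempty set $B_V=U^\perp-V^\perp$. Every vertex of $B_V$ is
adjacent to every vertex of $U$, so both sets have diameter at most $2$ in
$Y_V$. Hence Lemma~\ref{lem:delete} applies to $Y_U\subseteq Y_V$. Below,
geodesics and distances are those of $Y_U$ unless we say otherwise.

\smallskip
\textbf{Near $U$.} Let $\gamma$ be a geodesic with endpoints within $r$ of $U$.
In each $Y_V$ these endpoints are at most $2r+2$ apart, so $\gamma$ stays within
$2r+1+H$ of $U$ in $Y_V$. By Lemma~\ref{lem:detect}, $\gamma$ stays within some
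$Q(r)\ge r$ of $U$ in $Y_U$. Moving each vertex of $\gamma$ to a nearest vertex
of $U$ therefore gives a quasigeodesic of $\CC U$, with constants depending only
on $r,\delta,n$. By (H1) in $\CC U$, a geodesic hexagon with corners within $r$
of $U$ is slim, with a constant depending only on $r,\delta,n$.

\smallskip
\textbf{Away from $U$.} Let $z$ be a vertex on one side of a geodesic triangle.
For each $V\in\mathcal V$, Lemma~\ref{lem:delete} and the hyperbolicity of $Y_V$
give a path in $Y_V$ of length at most $s=2H+\epsilon+1$ from $z$ to a vertex on
another side. If for some $V$ this path misses $B_V$, then it lies in $Y_U$.
Otherwise $d_{Y_V}(z,U)\le s+1$ for all $V\in\mathcal V$, and
Lemma~\ref{lem:detect} applies. So there is a uniform $R$ such that
\begin{equation}\label{eq:dichotomy}
\text{$z$ is within $R$ of $U$, or within $R$ of a vertex on one of the other
two sides.}
\end{equation}

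\smallskip
\textbf{Conclusion.} Consider a geodesic triangle with corners $a,b,c$. Put
$P=[a,c]\cup[b,c]$, and let $z\in[a,b]$ be a vertex with $d(z,P)>R$. Walk from
$z$ toward $a$ and toward $b$, stopping at the first vertices $a',b'$ that are
within $R$ of vertices $a'',b''\in P$. Applying \eqref{eq:dichotomy} to the
vertices visited just before $a'$ and $b'$, we see that $a',b',a'',b''$ are all
within $2R+1$ of $U$.

Next, form a triangle from the segments $[a'',c]$ and $[b'',c]$ of $P$ and a
geodesic $[a'',b'']$. The last side stays within $Q=Q(2R+1)$ of $U$. Let $c'$ be
the first vertex of $[a'',c]$ that is within $R$ of a vertex $c''\in[b'',c]$.
Either $c'=a''$, or \eqref{eq:dichotomy} puts the vertex before $c'$ within $R$
of $U\cup[a'',b'']$. Hence all corners of the hexagon $a'b'b''c''c'a''$ are
within $Q+2R+1$ of $U$, and this hexagon is uniformly slim. Its side $[a',b']$
contains $z$, and its other five sides lie within $R$ of $P$. So $d(z,P)$ is
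uniformly bounded.
\end{proof}

\section{Projections and the extension lemma}\label{sec:extend}

For sets of vertices $K,B$ and a domain $U$, write
\[
|K|_U=\diam_{\CC U}\pi_U(K),\qquad
\|K\|_B=\sup\{|K|_U: U\subseteq B\text{ is a large domain}\},
\]
with $\diam\emptyset=\sup\emptyset=0$. A vertex outside $U^\perp$ has nonempty
projection to $U$. This gives a triangle inequality that we use throughout:
\begin{equation}\label{eq:triangle}
|K\cup L|_U\le|K|_U+|L|_U\qquad\text{whenever }K\cap L\not\subseteq U^\perp.
\end{equation}

\begin{lemma}\label{lem:bounds}
There is a uniform $E\ge\delta$ such that the following hold for all domains
$U,V$.
\begin{enumerate}[(a)]
\item If $L$ is a clique of $Z$, then $|L|_U\le E$.
\item If $V\subsetneq U$ or $V\trans U$, then neither $V$ nor $\sat V$ lies in
$U^\perp$, and $|V\cup V^\perp|_U\le E$.
\item If $V\ne U$ and $\gamma$ is a geodesic of $\CC V$ missing $U^\perp$, then
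$|\gamma|_U\le E$.
\item If $V$ is not properly contained in $U$, and a subpath $\beta$ of an
approach path to $V$ misses $U^\perp$, then $|\beta|_U\le E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis of (b) says exactly that $U\not\subseteq V$ and
$V\not\subseteq U^\perp$. Writing $V=\Delta^\perp$, the former means that
$\Delta\not\subseteq U^\perp$. This proves the first assertion of (b).

The four bounds are trivial unless $U$ is large, so assume that it is. Then
$\CC U$ is uniformly quasiconvex in the hyperbolic graph $Y_U$. By (H2), subsets
of $Y_U$ of diameter at most $2$ have uniformly bounded projection. This gives
(a). It also gives (b), since $V-U^\perp$ and $V^\perp-U^\perp$ are nonempty and
every vertex of one is adjacent to every vertex of the other.

In (c) we have $V\not\subseteq U^\perp$, so (b) applies unless $U\subsetneq V$.
In that case $\gamma\subseteq Y_U\subseteq Y_V$. The part of $\gamma$ between
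any two of its vertices $a,b$ therefore has length
\begin{equation}\label{eq:qg}
d_V(a,b)\le\delta\, d_{Y_V}(a,b)+\delta\le\delta\, d_{Y_U}(a,b)+\delta,
\end{equation}
and $\gamma$ is a uniform quasigeodesic of $Y_U$. Let $u,w\in\pi_U(\gamma)$. By
(H3), either they are uniformly close in $Y_U$, or they are uniformly close in
$Y_U$ to vertices $a,b$ of $\gamma$. In the second case $d_{Y_V}(a,b)$ is
uniformly bounded, because $u$ and $w$ have a common neighbor in
$V\cap U^\perp$. By \eqref{eq:qg}, the part of $\gamma$ from $a$ to $b$ is
uniformly short. In both cases $d_{Y_U}(u,w)$, and hence $d_U(u,w)$, is
uniformly bounded.

For (d), apply (c) to the parts of $\beta$ in the pieces $\gamma_i$, apply (a)
to the steps between them, and enlarge $E$. If some $A_i$ equals $U$, then
$V\subseteq A_i$ forces $V=A_i$, so that piece is a single vertex.
\end{proof}

\begin{lemma}[Extension]\label{lem:extend}
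There is a uniform $C\ge E$ with the following property. Let $B$ be the
intersection of two links, possibly equal, and let $K$ be any set of vertices.
Then there is a simplex $\tau\subseteq B$ with $B\cap\tau^\perp=\emptyset$ and
\[
\|K\cup\tau\|_B\le\|K\|_B+C.
\]
\end{lemma}

\begin{proof}
\textbf{One vertex.} Suppose that $B\ne\emptyset$ and that chains of domains in
$B$ have at most $h$ members. We show, by induction on $h$, that some $v\in B$
satisfies $\|K\cup\{v\}\|_B\le\|K\|_B+2hE$.

If $B$ contains no large domain, any $v$ will do. Otherwise, by condition
\eqref{c:meet}, some domain in $B$ contains all the large domains in $B$, so we
may assume that $B$ is itself a domain. If $K\subseteq B^\perp$, then $K$ has
empty projection to each large $U\subseteq B$ by Lemma~\ref{lem:basic}(c), and
again any $v$ will do.

So take an approach path from a vertex of $K-B^\perp$ to $B$. Let $s$ be its
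first vertex for which $B'=B\cap s^\perp$ contains a large domain, or its last
vertex if there is no such vertex. Before reaching $s$, the path misses
$U^\perp$ for every large $U\subseteq B$. By Lemma~\ref{lem:bounds}(a),(d) and
\eqref{eq:triangle},
\[
\|K\cup\{s\}\|_B\le\|K\|_B+2E.
\]
If $B'$ contains no large domain, then $s\in B$ and we take $v=s$. Otherwise,
note that $B'\subsetneq B$, because $s\notin B^\perp$. So $h\ge2$, and induction
gives $v\in B'$ with
\[
|K\cup\{s,v\}|_U\le\|K\cup\{s\}\|_B+2(h-1)E
\]
for all large $U\subseteq B'$. For any other large $U\subseteq B$ we have
$s\notin U^\perp$, and the same bound follows from \eqref{eq:triangle}, since
$\{s,v\}$ is a clique.

\smallskip
\textbf{A maximal simplex.} Start with $\tau=\emptyset$. The set
$B\cap\tau^\perp$ is always an intersection of two links. While it is nonempty,
apply the first part to it and to $K\cup\tau$, and add the resulting vertex $v$
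to $\tau$. If a large $U\subseteq B$ does not lie in $\tau^\perp$, then
$\tau\not\subseteq U^\perp$, so adding $v$ raises $|K\cup\tau|_U$ by at most
$E$, by \eqref{eq:triangle}. Hence each step raises $\|K\cup\tau\|_B$ by at most
$2nE$. There are fewer than $n$ steps, so $C=2n^2E$ works.
\end{proof}

\section{Verification of the axioms}\label{sec:axioms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout, (a)--(d) refer to Lemma~\ref{lem:bounds}, and $x,y$ denote maximal
simplices.

\smallskip
\textbf{Connectedness.} We show, by downward induction on $|\Delta|$, that the
maximal simplices containing a simplex $\Delta$ lie in one component of $W$.
This is clear if $\Delta$ is maximal. Otherwise, each of them contains some
$u\in\Delta^\perp$, and those containing $\Delta\cup\{u\}$ lie in one component
$W_u$. By Lemma~\ref{lem:basic}(b), $W_u=W_w$ when $u,w$ are adjacent in the
connected graph $\CC(\Delta^\perp)$. This completes the induction. Now take
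$\Delta=\emptyset$.

\smallskip
\textbf{Projections.} Each $\pi_U(x)$ is nonempty by Lemma~\ref{lem:basic}(a).
If $x,y$ are equal or adjacent, then $|x\cup y|_U\le E$ by (a). Every $u\in U$
lies in some $x$, and then $u\in\pi_U(u)\subseteq\pi_U(x)$.

\smallskip
\textbf{Nesting, orthogonality and finite complexity.} The greatest domain is
$\emptyset^\perp$, and chains have at most $n$ members. If $V\subsetneq U$ or
$V\trans U$, then by (b),
\begin{equation}\label{eq:rho}
\emptyset\ne\rho^V_U\subseteq\pi_U(V\cup V^\perp),\qquad
\pi_U(V)\ne\emptyset,\qquad|V\cup V^\perp|_U\le E.
\end{equation}
Given domains $U\subseteq T$, pick $u\in U$. The link $T\cap u^\perp$ is
properly contained in $T$ and contains every domain in $T$ orthogonal to $U$.
The other properties of $\perp$ are immediate.

\smallskip
\textbf{Bounded geodesic image.} Let $V\subsetneq U$, and let $\gamma$ be a
geodesic of $\CC U$. By \eqref{eq:rho}, any vertex of $\gamma$ in $V^\perp$ is
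within $E$ of $\rho^V_U$. If there is no such vertex, then $|\gamma|_V\le E$
by (c).

\smallskip
\textbf{Consistency.} Let $V\subsetneq U$ or $V\trans U$, and suppose that
$d_U(x,\rho^V_U)>3E$. Take an approach path $\alpha$ from a vertex of
$x-U^\perp$ to some $u\in U$. By (a) and (d), $|x\cup\alpha|_U\le2E$. Every
vertex of $\alpha$ has nonempty projection to $U$, so \eqref{eq:rho} shows that
$\alpha$ misses $V^\perp$. Applying (d) with the roles of $U$ and $V$ exchanged,
we get $|x\cup\alpha|_V\le2E$. Note also that $\pi_V(u)\ne\emptyset$.

If $V\trans U$, then $\pi_V(u)$ is within $E$ of $\rho^U_V$ by \eqref{eq:rho},
so $d_V(x,\rho^U_V)\le3E$. If $V\subsetneq U$, join $u$ to any $w\in\pi_U(x)$ by
a geodesic of $\CC U$. It has length at most $2E$, so it stays more than $E$
from $\rho^V_U$, and bounded geodesic image gives $|\{u,w\}|_V\le E$. Hence
$\pi_V(x)\cup\rho^U_V(\pi_U(x))$ has diameter at most $3E$.

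For the last clause of the axiom, \eqref{eq:rho} shows that $\rho^V_T$ and
$\rho^U_T$ are both within $E$ of any point of the nonempty set
$\pi_T(V)\subseteq\pi_T(U)$.

\smallskip
\textbf{Large links.} Fix $U,x,y$. Lemma~\ref{lem:extend} provides $a,b\in U$
such that $\|x\cup\{a\}\|_U$ and $\|y\cup\{b\}\|_U$ are at most $E+C$. Let
$a=u_0,\dots,u_k=b$ be a geodesic of $\CC U$. Whether or not $U$ is large, we
have $d_U(x,a)\le E+C$ and $k\le d_U(x,y)+2(E+C)$. Take the $T_i$ to be those
links $U\cap u_i^\perp$ that are nonempty. They are properly contained in $U$,
and $\rho^{T_i}_U$ is within $E$ of $u_i$ by \eqref{eq:rho}. So
$d_U(x,\rho^{T_i}_U)\le k+2E+C$.

If a large domain $V\subsetneq U$ lies in no $T_i$, then the geodesic misses
$V^\perp$, and $|x\cup y|_V\le3E+2C$ by (c) and \eqref{eq:triangle}. If $V$ is
not large, then $d_V(x,y)\le\delta$.

\smallskip
\textbf{Partial realization.} Let the domains $V_j$ be pairwise orthogonal, let
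$p_j\in V_j$, and put $K=\bigcup_jV_j$. Then $K\subseteq V_j\cup V_j^\perp$ for
each $j$. The $p_j$ span a simplex. Extend it to a simplex $\sigma$ that is
maximal among simplices in $K$, so that $B=\sigma^\perp$ is disjoint from $K$.

We claim that $\|K\|_B\le E$. Let $U\subseteq B$ be large. If
$K\subseteq U^\perp$, then $|K|_U=0$. Otherwise $V_j\not\subseteq U^\perp$ for
some $j$. Since also $U\not\subseteq V_j$, the claim follows from (b).

Lemma~\ref{lem:extend} now gives a maximal simplex $x=\sigma\cup\tau$ of $X$
with $\|K\cup x\|_B\le E+C$. We have $p_j\in\pi_{V_j}(x)$ for all $j$. Suppose
that $V_j\subsetneq U$ or $V_j\trans U$, where we may assume that $U$ is large.
By \eqref{eq:rho}, $\pi_U(K)$ is nonempty and all its points are within $E$ of
$\rho^{V_j}_U$. If $U\subseteq B$, it follows that
$d_U(x,\rho^{V_j}_U)\le2E+C$. Otherwise $\sigma\subseteq K\cap x$ has a vertex
outside $U^\perp$, and $d_U(x,\rho^{V_j}_U)\le E$.

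\smallskip
\textbf{Uniqueness.} Write $\|K\|$ for the supremum of $|K|_U$ over all large
domains $U$. Since $|x\cup y|_U\le d_U(x,y)+2E$, it suffices to prove the
following for $\Delta=\emptyset$:
\begin{quote}
if $x$ and $y$ contain the simplex $\Delta$ and $\|x\cup y\|\le\kappa$, then
$d_W(x,y)$ is bounded in terms of $\kappa,\delta,n$.
\end{quote}
We use downward induction on $|\Delta|<n$. If $\Delta$ is maximal, then $x=y$.
Otherwise put $A=\Delta^\perp$, and take a geodesic $u_0,\dots,u_k$ of $\CC A$
with $u_0\in x$ and $u_k\in y$. Then $k\le\max\{\kappa,\delta\}$. If $k=0$, the
inductive hypothesis applies to $\Delta\cup\{u_0\}$.

For $k\ge1$, we will find a maximal simplex $q\supseteq\Delta\cup\{u_1\}$,
possibly after changing the choice of $u_1$, with $d_W(x,q)$ bounded in terms of
$\kappa,\delta,n$. This suffices. Indeed, $\|q\cup y\|$ is then bounded as well,
so we can replace $x$ by $q$, and $k$ such moves bring us to the case $k=0$.
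Put $B=A\cap u_0^\perp$.

\smallskip
\emph{Choosing $u_1$.} We first arrange that
\begin{equation}\label{eq:tight}
\|x\cup\{u_1\}\|_B\le\kappa+2E+C.
\end{equation}
If $k=1$, this holds because $u_1\in y$. Let $k\ge2$. We claim that
$\|x\cup\{u_2\}\|_B\le\kappa+2E$. This is clear if $k=2$. If $k\ge3$ and
$U\subseteq B$ is large, then none of $u_3,\dots,u_k$ lies in $U^\perp$, since
such a vertex would be within $2$ of $u_0$ in $\CC A$. So by
\eqref{eq:triangle}, (c) and (a),
\[
|x\cup\{u_2\}|_U\le|x\cup y|_U+|\{u_3,\dots,u_k\}|_U+|\{u_2,u_3\}|_U
\le\kappa+2E.
\]
If $B\cap u_2^\perp\ne\emptyset$, apply Lemma~\ref{lem:extend} to this set and
to $K=x\cup\{u_2\}$, and replace $u_1$ by a vertex of the resulting simplex. The
new vertex lies in $A$ and is adjacent to $u_0$ and $u_2$, so we still have a
geodesic. The bound in \eqref{eq:tight} now holds for all large
$U\subseteq B\cap u_2^\perp$. For any other large $U\subseteq B$ we have
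$u_2\notin U^\perp$, and the bound follows from \eqref{eq:triangle}, since
$\{u_1,u_2\}$ is a clique.

\smallskip
\emph{Crossing the edge.} Apply Lemma~\ref{lem:extend} to $B'=B\cap u_1^\perp$
and $K=x$. We obtain a simplex $\tau\subseteq B'$ with
$B'\cap\tau^\perp=\emptyset$ and $\|x\cup\tau\|_{B'}\le E+C$. Both $u_0$ and
$u_1$ lie in the link of $\Delta\cup\tau$. By Lemma~\ref{lem:basic}(b), there
are equal or adjacent maximal simplices
\[
p\supseteq\Delta\cup\tau\cup\{u_0\}\qquad\text{and}\qquad
q\supseteq\Delta\cup\tau\cup\{u_1\}.
\]
Let $U$ be any large domain. We bound $|x\cup p|_U$ using \eqref{eq:triangle}.
\begin{itemize}
\item If $U\not\subseteq B$, then $\Delta\cup\{u_0\}\not\subseteq U^\perp$, so
$|x\cup p|_U\le|x|_U+|p|_U$.
\item If $U\subseteq B$ and $u_1\notin U^\perp$, then
$|x\cup p|_U\le|x\cup\{u_1\}|_U+|p\cup q|_U$.
\item Otherwise $U\subseteq B'$. Then $\tau\not\subseteq U^\perp$, so
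$|x\cup p|_U\le|x\cup\tau|_U+|p|_U$.
\end{itemize}
Hence $\|x\cup p\|\le\kappa+3E+C$. Since $x$ and $p$ both contain
$\Delta\cup\{u_0\}$, the inductive hypothesis bounds $d_W(x,p)$, and so it
bounds $d_W(x,q)$, as required.

\smallskip
\textbf{Group actions.} All the constants above are uniform, so the first part
of the theorem is proved. Definition~\ref{defn:structure} involves no choices.
Hence any automorphism $g$ of $X$ that preserves adjacency in $W$ preserves the
relations on $\frakS$, restricts to isometries $\CC U\to\CC(gU)$ and
$Y_U\to Y_{gU}$, and commutes with the maps $\pi_U$ and the sets $\rho^V_U$. The
remaining requirements for a hierarchically hyperbolic group are the hypotheses
on $G$.
\end{proof}

\begin{rem}
For partial realization it is not enough to take an arbitrary maximal simplex
through the $p_j$. For example, in a curve complex let $p$ be a nonseparating
curve in a proper subsurface $V$, and let $U$ be the complement of $p$. A pants
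decomposition containing $p$ can project anywhere in $\CC U$, whereas the axiom
requires it to project near $\partial V$.
\end{rem}

\section{Actions on complexes with hyperbolic links}\label{sec:actions}

We write $\star$ for the join. A set of vertices is \emph{discrete} if it spans
no edge of $X$. For a set $S$ of vertices and a set $\mathcal E$ of additional
edges, $S\cup\mathcal E$ denotes the subgraph of the $1$--skeleton of $X$
induced by $S$, together with those edges.

\begin{thm}[{cf.\ \cite[Theorem 6.4]{BHMS}}]\label{thm:action}
Let $G$ act cocompactly on a flag complex $X$, with finite stabilizers of
maximal simplices. Assume the following.
\begin{enumerate}[(A)]
\item For each domain $U$ there is a set $\mathcal E_U$ of additional edges on
$U$, consisting of finitely many $\stab(U)$--orbits, such that
$U\cup\mathcal E_U$ is hyperbolic and quasi-isometrically embedded in
$(X^{(0)}-\sat U)\cup\mathcal E_U$.
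\item For all simplices $\Delta,\Sigma$ there are simplices
$\Pi,\Pi'\subseteq\Delta^\perp$ with
$\Delta^\perp\cap\Sigma^\perp=(\Delta\cup\Pi)^\perp\star\Pi'$.
\item If a domain $U$ is not connected in $X$, then it is discrete and
$U\cup\mathcal E_U$ is locally finite.
\end{enumerate}
Then there is a combinatorial HHS $(X,W)$ such that $G$ acts properly and
cocompactly on $W$. In particular, $G$ is hierarchically hyperbolic.
\end{thm}

\begin{proof}
If $U$ is connected in $X$, then removing $\mathcal E_U$ changes both metrics in
(A) by a bounded factor, so we take $\mathcal E_U=\emptyset$. We may also assume
that $\mathcal E_{gU}=g\mathcal E_U$ for all $g\in G$. As in \cite{BHMS}, join
$\Sigma\cup\{u\}$ to $\Sigma\cup\{w\}$ in $W$ whenever $\Sigma$ is a simplex and
$\{u,w\}\in\mathcal E_{\Sigma^\perp}$. By (C), these simplices are maximal and
$W$ is locally finite. The group $G$ acts on $W$ with finitely many orbits of
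vertices and with finite vertex stabilizers. By Theorem~\ref{thm:main}, it
remains to check Definition~\ref{defn:chhs}. The edges of $Z$ that are not in
$X$ are exactly those of the sets $\mathcal E_D$. We will use the following
observation.
\begin{itemize}
\item[($*$)] If $D=\Sigma^\perp$ is discrete and a link $\Delta^\perp$ contains
two vertices of $D$, then $D=(\Delta\cup\Pi)^\perp$ for some simplex
$\Pi\subseteq\Delta^\perp$.
\end{itemize}
Indeed, $D\cap\Delta^\perp$ is not a join with a nonempty simplex. So (B), used
in both orders, gives
$D\cap\Delta^\perp=(\Delta\cup\Pi)^\perp=(\Sigma\cup\Pi_0)^\perp$ with
$\Pi_0\subseteq D$. This set is nonempty and $D$ is discrete, so
$\Pi_0=\emptyset$.

\smallskip
\textbf{Condition \eqref{c:chain}.} Let $L_0\supsetneq L_1\supsetneq\cdots$ be
links. We write $L_i=\Delta_i^\perp\star\Pi_i$ for simplices $\Delta_i,\Pi_i$,
starting with $\Pi_0=\emptyset$. We have
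$L_{i+1}=(\Delta_i^\perp\cap L_{i+1})\star(\Pi_i\cap L_{i+1})$, and applying (B)
to the first factor gives the next expression, with
$\Delta_{i+1}\supseteq\Delta_i$. If $\Delta_{i+1}=\Delta_i$, then
$\Pi_{i+1}\subsetneq\Pi_i$. So $(|\Delta_i|,-|\Pi_i|)$ increases
lexicographically, and the chain has at most $(\dim X+2)^2$ members.

\smallskip
\textbf{Condition \eqref{c:hyp}.} There are finitely many orbits of domains, so
it suffices to treat a single $U$, which we may assume has at least two
vertices. Consider an edge of $Y_U$ belonging to $\mathcal E_D$, where
$D=\Sigma^\perp$. If $\Sigma\not\subseteq\sat U$, then its endpoints have a
common neighbor in $X$ outside $\sat U$. Otherwise $U\subseteq D$, and ($*$)
gives $U=D$. So the identity map from $(X^{(0)}-\sat U)\cup\mathcal E_U$ to
$Y_U$ is bi-Lipschitz on vertices. By (A), the composite of the $1$--Lipschitz
maps $U\cup\mathcal E_U\to\CC U\to Y_U$ is a quasi-isometric embedding. The
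first map is bijective on vertices. Hence it is a quasi-isometry, and the second
map is a quasi-isometric embedding.

\smallskip
\textbf{Condition \eqref{c:meet}.} If a domain lies in
$(\Delta\cup\Pi)^\perp\star\Pi'$ and meets $\Pi'$, then one of its vertices is
adjacent to all the others. Such a domain is not large once $\delta\ge4$. So we
can take $\Delta'=\Delta\cup\Pi$.

\smallskip
\textbf{Condition \eqref{c:full}.} If $u,w\in\Delta^\perp$ and
$\{u,w\}\in\mathcal E_D$, then $D=(\Delta\cup\Pi)^\perp$ by ($*$). So
$\Delta\cup\Pi\cup\{u\}$ and $\Delta\cup\Pi\cup\{w\}$ are adjacent in $W$.
\end{proof}

\begin{rem}[On condition (C)]\label{rem:needed}
In place of (C), \cite[Theorem 6.4]{BHMS} asks only that a simplex with
disconnected link be a codimension-one face of a maximal simplex. Its proof uses
that such links are discrete and that the graphs $U\cup\mathcal E_U$ on them are
locally finite. Both properties hold in the application in
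\cite[Section 8]{BHMS}, but in general neither can be omitted. The two actions
below are cocompact, have trivial stabilizers of maximal simplices, and satisfy
(A), (B) and the weaker form of (C). For (B), note that in both cases the links
of any two vertices are equal or disjoint.

\emph{Discreteness.} Let $G=\langle a,s\mid sas^{-1}=a^2\rangle$. Let $X$ be the
disjoint union of the cones on the cosets $g\langle a\rangle$ and a free orbit
of isolated vertices. The empty simplex is a codimension-one face of an isolated
vertex, and finitely many orbits of edges make its link $X$ quasi-isometric to
the Bass--Serre tree. The other domains are single vertices and cosets, and one
orbit of edges turns each coset into a line.

\emph{Local finiteness.} Let $H=SL_3(\mathbb Z)$, let $\phi\colon F\to H$ be a
surjection from a free group of finite rank, and let $G=H\times F$. Let $X$ be
the complete bipartite graph on $H\sqcup F$, with $(h,f)$ acting by
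$a\mapsto ha\phi(f)^{-1}$ on $H$ and by $b\mapsto fb$ on $F$. The proper domains
are $F$, which we make into a tree, and $H$. On $H$, add the $G$--orbits of the
edges from $1$ to the elementary matrices $e_{ij}(1)$. Each
$e_{ij}(m)=[e_{ik}(m),e_{kj}(1)]$ is a product of two conjugates of
$e_{kj}(\pm1)$, and every element of $H$ is a product of boundedly many matrices
$e_{ij}(m)$ \cite{CK83}. So the resulting graph is bounded, and hence
hyperbolic.

In both examples the Dehn function of $G$ is at least exponential \cite{ECH92},
whereas hierarchically hyperbolic groups satisfy a quadratic isoperimetric
inequality \cite[Section 7]{BHS19}.
\end{rem}

\end{document}
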